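\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gR}{\mathfrak R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\reg}{reg}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

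\title{Invertible Manin Matrices for Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the homogeneous coordinate rings of two smooth complex projective varieties, in sufficiently positive embeddings, are related by an invertible Manin matrix. For varieties of geometric genus zero we prove that this happens iff the dimensions coincide and the finite-dimensional algebras $H^*(X,\cO_X)$ are related in the same way. In particular, birational varieties of geometric genus zero become isomorphic, and so do all Fano manifolds of a given dimension. The same criterion holds for arbitrary varieties after multiplication by $\PP^1$. We also treat the varieties with a base point free canonical system and no intermediate cohomology of $\cO_X$. This gives a complete answer for curves: there are exactly two classes. In contrast, the comodule category of Manin's Hopf envelope, together with the coordinate ring in it, detects the vanishing of all the groups $H^i(X,K_X^m\otimes L^j)$.
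\end{abstract}

\noindent{\it Key words:} Manin matrices; quadratic algebras; Koszul algebras; projective varieties; quantum groups

\noindent{\it 2020 Mathematics Subject Classification:} 16S37; 14A22; 16T20

\section{Introduction}

In Manin's approach to non-commutative geometry a quadratic algebra plays the role of a linear space. A morphism is a linear substitution of the generators whose coefficients commute with the generators but not necessarily with each other~\cite{Manin}. The matrices of these substitutions are known as Manin matrices. They were studied in detail for the polynomial algebras in~\cite{CFR}, and Silantyev~\cite{Si} developed their theory for an arbitrary pair of quadratic algebras.

Once morphisms between different algebras are available, one wants to know which algebras become isomorphic. With complex coefficients one gets only the usual linear changes of generators~\cite[Section~2.5]{Si}. With non-commutative coefficients it is easy to write the equations for a Manin matrix and its inverse. The difficulty is to decide whether these equations imply $1=0$.

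The homogeneous coordinate rings of projective varieties form the main classical family of quadratic algebras. Manin proposed to investigate their non-commutative automorphisms under the name of hidden symmetry in algebraic geometry (see~\cite{Manin} and the survey~\cite{RV2}). For these rings the isomorphism problem asks which properties of a variety survive a projective transformation with non-commutative coefficients.

The closest earlier results concern algebras of finite global dimension. Raedschelders and Van den Bergh~\cite{RV1} proved that for a Koszul Artin--Schelter regular algebra the monoidal category of comodules over Manin's Hopf algebra depends only on the global dimension. Huang, Nguyen, Ure, Vashaw, Veerapen and Wang~\cite{H1} introduced quantum-symmetric equivalence and showed that these algebras form one class in each dimension. Superpotential algebras were considered in~\cite{H2}. The only commutative Artin--Schelter regular algebras are the polynomial ones. The coordinate ring of a typical variety has infinite global dimension and is not Gorenstein, and often it is not even Cohen--Macaulay.

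Our main result is Theorem~\ref{ThMain}. Let $X$ and $X'$ be smooth projective varieties in sufficiently positive embeddings. An invertible Manin matrix between their coordinate rings forces $\dim X=\dim X'$ and gives a non-commutative isomorphism of the algebras $H^*(X,\cO_X)$ and $H^*(X',\cO_{X'})$. We prove that there is no other obstruction if the geometric genus $p_g$ vanishes. Thus all varieties of a given dimension with $H^{>0}(X,\cO_X)=0$ become isomorphic to a Veronese variety. Since $p_g(X\times\PP^1)=0$, we also obtain a stable criterion for all smooth projective varieties. For $p_g>0$ the presence of base points of the canonical system is a new obstruction. If there are no base points and $H^i(X,\cO_X)=0$ for $0<i<\dim X$, then the dimension is the only invariant. In particular, any two curves of positive genus are isomorphic in this sense.

Instead of manipulating the equations we construct a bimodule which is free on both sides on the same space of generators. We correct the two freeness conditions alternately and pass to a limit. The general pattern is familiar from universal localisation~\cite{Sch}. The main point is an estimate of cohomological degrees which shows that the limit does not vanish. It is close in spirit to the theorem of Bondal and Polishchuk on mutations of geometric helices~\cite{BP}.

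The contents of the sections are the following. In Section~\ref{secIso} we define Manin isomorphisms, describe them by bimodules and state the main theorem. Section~\ref{secInv} gives the necessary conditions, and Section~\ref{secCon} contains the construction. Particular cases are collected in Section~\ref{secPc}. In Section~\ref{secHopf} we show that the Hopf envelope retains much more of the geometry than a single invertible matrix. In Appendix~\ref{appAdm} we check that sufficiently positive embeddings satisfy our hypotheses.

\section{Manin isomorphisms}\label{secIso}

We work over $\CC$. Algebras are associative and unital. A variety is always smooth, connected, projective and of positive dimension.

\subsection{Invertible Manin matrices and bifree bimodules}

Let $A\in\End(\CC^r\otimes\CC^r)$ and $B\in\End(\CC^s\otimes\CC^s)$ be idempotents. As in~\cite{Si}, they define a quadratic algebra $\gA$ with generators $x^1,\dots,x^r$ and relations $\sum_{i,j}A^{kl}_{ij}x^ix^j=0$, and a similar algebra $\gB$ with generators $y^1,\dots,y^s$. An $r\times s$ matrix $M$ over an algebra $\gR$ is an {\it $(A,B)$-Manin matrix} if
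\begin{equation}\label{eqM}
 AM^{(1)}M^{(2)}(1-B)=0,
\end{equation}
where $M^{(a)}$ denotes $M$ acting in the $a$-th tensor factor. Equivalently, the formula $f_M(x^i)=\sum_jM^i_jy^j$ defines a homomorphism $f_M\colon\gA\to\gR\otimes\gB$.

\begin{Def}
An $(A,B)$-Manin matrix $M$ over an algebra $\gR\ne0$ is a {\it Manin isomorphism} from $\gA$ to $\gB$ if there is an $s\times r$ matrix $\wt M$ over $\gR$ such that
\begin{equation}\label{eqInv}
 M\wt M=1,\qquad \wt MM=1,\qquad B\wt M^{(2)}\wt M^{(1)}(1-A)=0.
\end{equation}
\end{Def}

This is what we mean by an invertible Manin matrix. The last relation is the one satisfied by the inverse matrix in the Hopf envelope~\cite[Section~2.6]{Si}. If $\gA$ and $\gB$ are commutative, it says that $\wt M$ is a $(B,A)$-Manin matrix.

\begin{Def}
Let $\gA$ and $\gB$ be connected graded algebras, not necessarily quadratic. A graded $(\gA,\gB)$-bimodule $P=\bigoplus_{j\ge0}P_j$ is {\it bifree} if $P_0\ne0$ and both multiplication maps
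\[
 \gA\otimes P_0\longrightarrow P\longleftarrow P_0\otimes\gB
\]
are bijective. We write $\gA\approx\gB$ if such a bimodule exists.
\end{Def}

The relation $\approx$ is reflexive, and the tensor product of bimodules shows that it is transitive. Moreover, $\gA\approx\gB$ implies $\gB^{\rm op}\approx\gA^{\rm op}$. Commutative and graded-commutative algebras are isomorphic to their opposites, so on these algebras $\approx$ is an equivalence relation.

\begin{Prop}\label{propBifree}
Let $\gA$ and $\gB$ be quadratic. A Manin isomorphism from $\gA$ to $\gB$ exists iff $\gB\approx\gA$.
\end{Prop}

\begin{proof}
Let $M$ be a Manin isomorphism. The matrix $M^{(1)}\cdots M^{(k)}$ defines a map from the free left $\gR$-module on the words $x^{i_1}\cdots x^{i_k}$ to the one on the words $y^{j_1}\cdots y^{j_k}$. Its inverse is given by $\wt M^{(k)}\cdots\wt M^{(1)}$. By~\eqref{eqM} and~\eqref{eqInv} both maps respect the ideals of relations. Hence the $\gR$-linear extension $\gR\otimes\gA\to\gR\otimes\gB$ of $f_M$ is bijective. Let $\gB$ act on $\gR\otimes\gB$ by left multiplication and let $\gA$ act from the right through $f_M$. We obtain a bifree $(\gB,\gA)$-bimodule.

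Conversely, let $P$ be such a bimodule and let $\gR$ be the algebra of linear operators on $P_0$, written on the right. Define $M$ and $\wt M$ by
\[
 wx^i=\sum_jy^j\big(wM^i_j\big),\qquad y^jw=\sum_i\big(w\wt M^j_i\big)x^i,\qquad w\in P_0.
\]
Substituting each formula into the other one we obtain $M\wt M=1$ and $\wt MM=1$. Iteration gives
\[
 wx^ix^k=\sum_{j,l}y^jy^l\big(wM^i_jM^k_l\big),\qquad
 y^jy^lw=\sum_{i,k}\big(w\wt M^l_k\wt M^j_i\big)x^ix^k.
\]
Since $P$ is free on both sides, the two quadratic matrix relations follow.
\end{proof}

\begin{Rem}\label{remIBN}
A Manin isomorphism gives isomorphisms of free modules $\gR\otimes\gA_k\cong\gR\otimes\gB_k$. If the Hilbert series of $\gA$ and $\gB$ differ, then $\gR$ does not have the invariant basis number property. The model example is Leavitt's algebra~\cite{Le}, which gives a Manin isomorphism between two free algebras.
\end{Rem}

\subsection{Coordinate rings and the main theorem}

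Let $X$ be a variety of dimension $n$ with canonical bundle $K_X$, and let $L$ be an ample line bundle. Put
\[
 \gA=\bigoplus_{j\ge0}H^0\big(X,L^j\big),\qquad
 \omega=\bigoplus_{j\ge0}H^0\big(X,K_X\otimes L^j\big),\qquad
 E=\bigoplus_{i=0}^nH^i(X,\cO_X).
\]
The algebra $E$ is graded by $i$, and $p_g(X)=\dim E^n$. A graded $\gA$-module $S$, bounded below, is called {\it linear in degree $a$} if each $\Tor_p^\gA(\CC,S)$ is concentrated in degree $a+p$.

\begin{Def}
The bundle $L$ is {\it admissible} if the following conditions hold:
\begin{itemize}\itemsep=0pt
\item[(A1)] the algebra $\gA$ is Koszul (in particular, quadratic);
\item[(A2)] $H^i(X,L^j)=0$ for $i>0$, $j>0$ and for $i<n$, $j<0$;
\item[(A3)] the module $\omega_{\ge1}$ is linear in degree $1$;
\item[(A4)] if $K_X$ is globally generated, then $\omega$ is linear in degree $0$.
\end{itemize}
\end{Def}

All sufficiently divisible powers of an ample bundle are admissible. On a curve of genus $g$ every line bundle of degree at least $2g+2$ is admissible (see Appendix~\ref{appAdm}). For a second pair $(X',L')$ we denote the corresponding objects by $\gB$, $\omega'$, $E'$. We say that the pairs are {\it Manin isomorphic} if there is a Manin isomorphism from $\gA$ to $\gB$. By Proposition~\ref{propBifree} this is the equivalence relation $\gA\approx\gB$.

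\begin{Th}\label{ThMain}
Let $L$ and $L'$ be admissible line bundles on varieties $X$ and $X'$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] If $(X,L)$ and $(X',L')$ are Manin isomorphic, then $\dim X=\dim X'$ and $E\approx E'$. Moreover, $K_X$ is globally generated iff $K_{X'}$ is.
\item[$(b)$] Let $p_g(X)=0$. The pairs are Manin isomorphic iff $\dim X=\dim X'$ and $E\approx E'$.
\item[$(c)$] Let $K_X$ be globally generated and $H^i(X,\cO_X)=0$ for $0<i<\dim X$. The pairs are Manin isomorphic iff $X'$ has the same two properties and $\dim X=\dim X'$.
\end{itemize}
\end{Th}

Note that $E\approx E'$ implies that $E^i=0$ iff $E'^i=0$. Thus the necessity in $(b)$ and $(c)$ follows from $(a)$.

\section{Invariants of Manin isomorphisms}\label{secInv}

Here we extend the coordinate ring to a differential graded (dg) algebra which computes the cohomology of all the powers of $L$. Then we prove Theorem~\ref{ThMain}$(a)$.

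\subsection{The Dolbeault algebra}

Our complexes carry a cohomological degree and an internal degree. The latter is written as a subscript. The shifts are defined by $H^i(S[m])=H^{i+m}(S)$ and $S(m)_j=S_{m+j}$. The usual sign rule is implied. Products and inverse limits are taken in each bidegree separately. We put $\sup S=\sup\{i\mid H^i(S)\ne0\}$.

For an admissible bundle $L$ consider the dg algebra of smooth forms
\[
 \A=\bigoplus_{j\in\ZZ}\Omega^{0,\bullet}\big(X,L^j\big)
\]
with the differential $\bar\partial$, so that $H^i(\A_j)=H^i(X,L^j)$. It contains $\gA$, and by (A2) the inclusion $\gA_{\ge1}\subset\A_{\ge1}$ is a quasi-isomorphism. By Hodge theory the conjugates of the holomorphic forms make up a subalgebra of $\A_0$ with zero differential, which maps isomorphically onto the cohomology. We identify $E$ with this subalgebra. The same construction for $(X',L')$ gives a dg algebra $\B$ containing $\gB$ and $E'$.

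For a complex $S$ of graded $\gA$-modules put $t(S)=\CC\lot_\gA S$. Since $\gA$ is Koszul, $t(S)$ is the Koszul complex
\begin{equation}\label{eqKoszul}
 t(S)_i=\bigoplus_{p\ge0}\Lambda_p\otimes S_{i-p}[p],
\end{equation}
where the spaces $\Lambda_p=\Tor_p^\gA(\CC,\CC)$ are finite-dimensional. We formulate lemmas for left modules over $\gA$ and $\A$. They also hold for right modules, and for $\gB$ and $\B$.

\begin{Lem}\label{lemLocal}
\begin{itemize}\itemsep=0pt
\item[$(a)$] If $t(Z)$ is acyclic, then $S\lot_\gA Z$ is acyclic for any complex $S$ whose cohomology lies in non-positive internal degrees.
\item[$(b)$] If $Z$ is a dg $\A$-module, then $t(Z)$ is acyclic and $\A\lot_\gA Z_{\ge1}\to Z$ is a quasi-isomorphism.
\end{itemize}
\end{Lem}

\begin{proof}
$(a)$ Replace $S$ by $S/S_{\ge1}$. It is the union of the subcomplexes $S_{\ge-m}$. Each of them has a finite filtration whose quotients are annihilated by $\gA_{\ge1}$.

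$(b)$ The sheafified Koszul resolution $\cdots\to\Lambda_1\otimes L^{i-1}\to L^i\to0$ is an exact complex of vector bundles. It splits smoothly, so it remains exact after taking $(0,q)$-forms for each $q=0,\dots,n$. Hence $t(\A)$ is acyclic, and so is $t(Z)=t(\A)\lot_\A Z$. Now $(a)$ and its mirror version show that $(\A/\gA)\lot_\gA Z$ and $\A\lot_\gA(Z/Z_{\ge1})$ are acyclic. This implies the second statement.
\end{proof}

\subsection{Proof of the necessary conditions}

The following argument is a variant of Van den Bergh's comparison of left and right local cohomology~\cite{VdB}.

\begin{proof}[Proof of Theorem~\ref{ThMain}$(a)$]
Let $P$ be a bifree $(\gA,\gB)$-bimodule, $W=P_0$ and $Q=\A\lot_\gA P\lot_\gB\B$. The module $P\lot_\gB\CC=W$ lies in degree $0$, so $(\A\lot_\gA P)\lot_\gB\CC$ is acyclic by Lemma~\ref{lemLocal}. By the same lemma $(\A\lot_\gA P)\lot_\gB(\B/\gB)$ is acyclic. Hence $\A\otimes W=\A\lot_\gA P\to Q$ is a quasi-isomorphism. By symmetry we obtain bijections
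\begin{equation}\label{eqH}
 H(\A)\otimes W\longrightarrow H(Q)\longleftarrow W\otimes H(\B),
\end{equation}
given by the two actions on the bimodule $H(Q)$. The top cohomological degrees in~\eqref{eqH} give $\dim X=\dim X'=n$. The part of internal degree $0$ is a bifree $(E,E')$-bimodule.

Suppose that $K_X$ is globally generated. By (A4) we have $\gA_1\omega_0=\omega_1$. By Serre duality no non-zero element of $H^n(\A_{-1})$ is annihilated by $\gA_1$, and~\eqref{eqH} implies the same for $H^n(Q_{-1})$. Let $\xi\in H^n(\B_{-1})$ satisfy $\gB_1\xi=0$. For $0\ne w\in W$ we have $\gA_1w\xi\subset W\gB_1\xi=0$. Hence $w\xi=0$ and $\xi=0$. Dually, $\gB_1\omega'_0=\omega'_1$. The bundle $K_{X'}\otimes L'$ is globally generated by (A3), so $K_{X'}$ has no base points. The converse follows by symmetry.
\end{proof}

\section{Construction of bifree bimodules}\label{secCon}

In this section we prove the sufficiency in Theorem~\ref{ThMain}$(b)$ and $(c)$. We suppose that $\dim X=\dim X'=n$ and that one of the following cases holds.
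\begin{itemize}\itemsep=0pt
\item {\it Case I.} $p_g(X)=p_g(X')=0$ and $E\approx E'$.
\item {\it Case II.} $K_X$ and $K_{X'}$ are globally generated, and $E^i=E'^i=0$ for $0<i<n$.
\end{itemize}

\subsection{Regularity estimates}

For a complex $S$ of graded $\gA$-modules with internal degrees bounded below define
\[
 \reg S=\sup\big\{i+q\mid H^q\big(t(S)_i\big)\ne0\big\}.
\]
We have $\reg S(m)=\reg S[m]=\reg S-m$, and $\reg(U\otimes S)\le\sup U+\reg S$ for a complex of vector spaces $U$. A module which is linear in degree $a$ has $\reg\le a$. An upper bound for $\reg$ is preserved by extensions. It is also preserved by arbitrary products of complexes lying in non-negative internal degrees, since for them the sum~\eqref{eqKoszul} is finite.

Let $S$ lie in internal degrees $\ge a$. Then $t(S)_a=S_a$, and the quotient $S/S_{\ge a+1}$ has regularity $a+\sup S_a$. Hence
\begin{equation}\label{eqTrunc}
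 a+\sup S_a\le\reg S,\qquad
 \reg S_{\ge a+1}\le\max\big(\reg S,\ a+1+\sup S_a\big)\le\reg S+1.
\end{equation}

\begin{Lem}\label{lemReg}
Let $Z$ be a dg $\A$-module.
\begin{itemize}\itemsep=0pt
\item[$(a)$] If $\sup Z\le-1$, then $\reg Z_{\ge0}\le-1$.
\item[$(b)$] If $\reg Z_{\ge1}\le0$, then $\sup Z\le n-1$. Moreover, $\sup Z_j\le-1$ and $\reg Z(j)_{\ge0}\le-1$ for all $j\ge1$.
\item[$(c)$] Let $\reg Z_{\ge0}\le-1$. Let $W\to Z_0$ be a map of complexes of vector spaces which is surjective on $H^{-1}$, where $\sup W\le-1$. Then $G=\cone(\A\otimes W\to Z)$ satisfies $\reg G_{\ge1}\le-1$. If $p_g(X)=0$, then also $\sup G_0\le n-3$.
\end{itemize}
\end{Lem}

\begin{proof}
$(a)$ By Lemma~\ref{lemLocal} we have $t(Z_{\ge0})\simeq t(Z/Z_{\ge0})[-1]$. The complex $t(Z/Z_{\ge0})_i$ has an exhaustive increasing filtration with quotients $\Lambda_p\otimes Z_{i-p}[p]$, $p\ge i+1$. So its cohomology lies in degrees $\le-i-2$, and $\sup t(Z_{\ge0})_i\le-i-1$.

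$(b)$ The inequalities~\eqref{eqTrunc} give $\reg Z_{\ge j}\le j-1$ for $j\ge1$, and the last two statements follow. The minimal semi-free resolution of $Z_{\ge1}$ over $\gA$ has the space of generators $H(t(Z_{\ge1}))$, which lies in cohomological degrees $\le-1$. Since $\sup\A=n$, Lemma~\ref{lemLocal}$(b)$ gives $\sup Z\le n-1$.

$(c)$ Let $S=\cone(\gA\otimes W\to Z_{\ge0})$. Then $\reg S\le-1$. We have $\sup Z_0\le-1$ by~\eqref{eqTrunc}, so the surjectivity on $H^{-1}$ gives $\sup S_0\le-2$. Now~\eqref{eqTrunc} yields $\reg S_{\ge1}\le-1$, and $S_{\ge1}\to G_{\ge1}$ is a quasi-isomorphism. Finally, $G_0/S_0=(\A_0/\CC)\otimes W[1]$. If $p_g(X)=0$, this complex has $\sup\le n-3$. It remains to note that $-2\le n-3$.
\end{proof}

\begin{Lem}\label{lemTower}
\begin{itemize}\itemsep=0pt
\item[$(a)$] Let $S^0\leftarrow S^1\leftarrow\cdots$ be a tower of surjective maps of complexes with the limit $S$. Suppose that $S^0$ and all the kernels have $\sup\le c$. Then $\sup S\le c$ and $H^c(S)\to H^c(S^0)$ is surjective.
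\item[$(b)$] Let $R$ be a semi-free dg $E$-module with $H^{<a}(R)=0$, and let $Z$ be a dg $E$-module with $\sup Z\le b$. Then $\sup\Hom_E(R,Z)\le b-a$, and the map
\[
 H^{b-a}\Hom_E(R,Z)\longrightarrow\Hom\big(H^a(R),H^b(Z)\big)
\]
is surjective.
\end{itemize}
\end{Lem}

\begin{proof}
In $(a)$ all $S^m$ have $\sup\le c$ and the maps on $H^c$ are surjective. The statement follows from the Milnor exact sequence. For $(b)$ replace $R$ by its normalised bar resolution. Then $\Hom_E(R,Z)$ becomes the limit of a tower with the first term $\Hom(R,Z)$ and the kernels $\Hom\big((E^{>0}[1])^{\otimes p}\otimes R,Z\big)$, $p\ge1$. The space $E^{>0}[1]$ lies in non-negative degrees, so $(a)$ applies with $c=b-a$.
\end{proof}

\subsection{Triples and their defects}

We first fix a vector space $V\ne0$ and a dg $(E,E')$-bimodule $N$ containing $E\otimes V\otimes E'$.

In Case I choose a bifree $(E,E')$-bimodule. Regard its grading as the cohomological one and denote its component of degree $0$ by $V$. Let $N$ be a semi-free bimodule resolution of it, obtained from $E\otimes V\otimes E'$ by adjoining free generators. Then the maps
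\begin{equation}\label{eqN}
 E\otimes V\longrightarrow N\longleftarrow V\otimes E'
\end{equation}
are quasi-isomorphisms. In Case II put $V=\CC$ and $N=E\otimes E'$.

\begin{Def}
A {\it triple} $T=(Q,U,\iota)$ consists of a dg $(\A,\B)$-bimodule $Q$, a complex of vector spaces $U$ and a map of dg $(E,E')$-bimodules $\iota\colon N\otimes U\to Q_0$. Put $W=V\otimes U$ and map it to $Q_0$ by $\iota$. The {\it left} and {\it right defects} of $T$ are
\[
 \alpha(T)=\cone(\A\otimes W\to Q),\qquad\beta(T)=\cone(W\otimes\B\to Q).
\]
\end{Def}

They are a left dg $\A$-module and a right dg $\B$-module respectively. A morphism of triples is a pair of maps commuting with $\iota$. Shifts and cones of triples are defined componentwise, and the functors $\alpha$, $\beta$ commute with them.

\begin{Def}
A triple $T$ is {\it good} if
\[
 \reg\alpha(T)_{\ge1}\le0,\qquad\reg\beta(T)_{\ge1}\le0,
\]
and, in Case I, also $\sup\alpha(T)_0\le n-2$.
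\end{Def}

This notion is left-right symmetric. Indeed, in Case I both $\alpha(T)_0$ and $\beta(T)_0$ are quasi-isomorphic to $\cone(\iota)$ by~\eqref{eqN}.

The triple $T^0=(0,\CC,0)$ is good. Its defects are $\A\otimes V[1]$ and $V\otimes\B[1]$, the modules $\gA_{\ge1}$ and $\gB_{\ge1}$ are linear in degree $1$, and in Case I we have $\sup\A_0\le n-1$.

\subsection{Coinduced triples}

Let $Y$ be a left dg $\A$-module. The complex $\wh Y=\Hom(\B,Y)$ has the components $\wh Y_i=\prod_{j}\Hom(\B_j,Y_{i+j})$. It is a dg $(\A,\B)$-bimodule by the formula $(afb)(b')=af(bb')$. Consider the left dg $E$-modules
\[
 R_j=N\otimes_{E'}\B_j\quad(j\ne0),\qquad
 R_0=(N\otimes_{E'}\B_0)\big/(E\otimes V\otimes1).
\]
The semi-free filtration of $N$ shows that they are semi-free. Put
\[
 U^j=\Hom_E(R_j,Y_j),\qquad\wh U=\prod_{j\in\ZZ}U^j.
\]
The formula $\iota(\nu\otimes u)(b)=\pm u(\nu\otimes b)$, where $\nu\in N$, $u\in\wh U$, $b\in\B$, defines a triple $F(Y)=(\wh Y,\wh U,\iota)$.

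The evaluation $\wh Y\to Y$ at $1\in\B$ is $\A$-linear and surjective. By the definition of $R_0$ it vanishes on $\iota(V\otimes\wh U)$. So it defines a surjection of dg $\A$-modules $\varepsilon\colon\alpha(F(Y))\to Y$ with the kernel
\[
 C(Y)=\cone\big(\A\otimes V\otimes\wh U\to\Hom(\B/\CC,Y)\big).
\]
The next statement is the main estimate. It says that the new defects created by $F(Y)$ are better than $Y$ by one degree.

\begin{Prop}\label{propMain}
Suppose that $\reg Y_{\ge1}\le0$ and, in Case I, that $\sup Y_0\le n-2$. Then
\[
 \sup\wh U\le-1,\qquad\reg C(Y)_{\ge1}\le-1,\qquad\reg\beta(F(Y))_{\ge1}\le-1.
\]
In Case I we also have $\sup C(Y)_0\le n-3$.
\end{Prop}

\begin{proof}
There are decompositions of left and right modules respectively:
\begin{alignat*}{2}
 \Hom(\B/\CC,Y)&=\Hom(\B_0/\CC,Y)\oplus Z,&\qquad Z&=\prod_{j\ne0}\Hom\big(\B_j,Y(j)\big),\\
 \wh Y&=\Hom(\B,Y_0)\oplus Z',&Z'&=\prod_{j\ne0}\Hom(\B,Y_j)(-j).
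\end{alignat*}
Here $\B_j$ in the first line and $Y_j$ in the second line are regarded as complexes of vector spaces in internal degree $0$. We have $Z_0=Z'_0=\prod_{j\ne0}\Hom(\B_j,Y_j)$. The map $\iota$ sends $W^*=V\otimes\prod_{j\ne0}U^j$ to this complex, and it sends $V\otimes U^0$ to the first summands. So each of the cones $C(Y)$ and $\beta(F(Y))$ splits into a part with $j\ne0$ and a part with $j=0$.

{\it The parts with $j\ne0$.} We check the hypotheses of Lemma~\ref{lemReg}$(c)$ for $W^*\to Z_0$ and $W^*\to Z'_0$. Put $a_j=0$ for $j>0$ and $a_j=n$ for $j<0$. By (A2) and Lemma~\ref{lemReg}$(b)$,
\begin{equation}\label{eqaj}
 H^i(\B_j)=0\quad\text{for }i\ne a_j,\qquad\sup Y_j\le a_j-1.
\end{equation}
In Case I the map $V\otimes\B_j\to R_j$ is a quasi-isomorphism by~\eqref{eqN}, and in Case II we have $R_j=E\otimes\B_j$. Fix $0\ne v\in V$. In both cases $H^{<a_j}(R_j)=0$ and the map $\B_j\to R_j$, $b\mapsto v\otimes b$, is injective on $H^{a_j}$. Lemma~\ref{lemTower}$(b)$ shows that $\sup U^j\le-1$ and that $v\otimes U^j\to\Hom(\B_j,Y_j)$ is surjective on $H^{-1}$. Taking the product over $j$ we obtain the required properties of $W^*$.

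The $j$-th factor of $Z$ is quasi-isomorphic to a finite sum of copies of $Y(j)[a_j]$. Its non-negative part has $\reg\le-1$. For $j>0$ this is Lemma~\ref{lemReg}$(b)$. For $j<0$ it follows from Lemma~\ref{lemReg}$(a)$, since $\sup Y[n]\le-1$. Hence $\reg Z_{\ge0}\le-1$.

Let $\B^*=\Hom(\B,\CC)$ be the graded dual. Each $\B_i$ has finite-dimensional cohomology, so the $j$-th factor of $Z'$ is quasi-isomorphic to $Y_j\otimes\B^*(-j)$. We have $\sup\B^*\le0$. By Serre duality and (A2),
\begin{equation}\label{eqDual}
 (\B^*)_{\ge1}\simeq\omega'_{\ge1}[n].
\end{equation}
For $j>0$ the factor has $\sup\le-1$, so Lemma~\ref{lemReg}$(a)$ applies. For $j=-m<0$ its non-negative part is quasi-isomorphic to $Y_j\otimes\omega'_{\ge m}(m)[n]$. By (A3) and~\eqref{eqTrunc} we have $\reg\omega'_{\ge m}\le m$. So by~\eqref{eqaj} this part has regularity at most $(n-1)-n=-1$. Hence $\reg Z'_{\ge0}\le-1$. Now Lemma~\ref{lemReg}$(c)$ gives all the estimates for the parts with $j\ne0$.

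{\it The parts with $j=0$, Case I.} By~\eqref{eqN} the semi-free module $R_0$ is acyclic, so $U^0$ is acyclic. The part of $C(Y)$ is then quasi-isomorphic to $\Hom(\B_0/\CC,Y)$, that is, to a finite sum of modules $Y[i]$ with $i\ge1$. Both estimates for it follow from the hypotheses on $Y$. By~\eqref{eqDual} the part of $\beta(F(Y))_{\ge1}$ is quasi-isomorphic to $Y_0\otimes\omega'_{\ge1}[n]$. Its regularity is at most $(n-2)+1-n=-1$.

{\it The parts with $j=0$, Case II.} The cohomology of $\B_0/\CC$ lies in degree $n$. Hence the module $\Hom(\B_0/\CC,Y)$ has $\sup\le-1$. Its component of internal degree $0$ is exactly $U^0$. Thus $\sup U^0\le-1$, and Lemma~\ref{lemReg}$(a)$, $(c)$ gives the estimate for $C(Y)$.

The part of $\beta(F(Y))_{\ge1}$ is quasi-isomorphic to the tensor product of $Y_0$ with the cone of
\[
 (\B_0/\CC)^*\otimes\B_{\ge1}\longrightarrow(\B^*)_{\ge1}.
\]
Both sides have cohomology only in degree $-n$. There the map is the multiplication $\omega'_0\otimes\gB_{\ge1}\to\omega'_{\ge1}$. By (A4) it is surjective and its kernel $S$ is linear in degree $1$. So we obtain the complex $Y_0\otimes S[n+1]$, whose regularity is at most $(n-1)+1-(n+1)=-1$.
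\end{proof}

\subsection{Removing the defects}

\begin{Prop}\label{propStep}
For any good triple $T=(Q,U,\iota)$ there exist a good triple $T^+=(Q^+,U^+,\iota^+)$ and a surjective morphism $T^+\to T$ such that
\begin{itemize}\itemsep=0pt
\item the kernel of $U^+\to U$ has $\sup\le0$;
\item the map $\alpha(T^+)\to\alpha(T)$ is zero on cohomology.
\end{itemize}
The same holds with $\beta$ instead of $\alpha$.
\end{Prop}

\begin{proof}
Replace $Q$ by the mapping cylinder of $\A\otimes_E(N\otimes U)\otimes_{E'}\B\to Q$. We obtain a triple with the same $U$ which maps onto $T$ by a quasi-isomorphism. So we may suppose that $\A\otimes W\to Q$ is injective. Let $Y$ be its cokernel. The natural map $\alpha(T)\to Y$ is a quasi-isomorphism, hence $Y$ satisfies the hypotheses of Proposition~\ref{propMain}.

Denote by $\bar q\in Y$ the class of $q\in Q$. Define a morphism $\varphi\colon T\to F(Y)$ by
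\[
 q\mapsto\big(b\mapsto\overline{qb}\big),\qquad
 u\mapsto\big(\nu\otimes b\mapsto\pm\overline{\iota(\nu\otimes u)b}\big).
\]
The second formula gives an element of $\wh U$, because $\iota(E\otimes V\otimes U)$ vanishes in $Y$. Put $T^+=\cone(\varphi)[-1]$. There is an exact sequence
\[
 0\longrightarrow F(Y)[-1]\longrightarrow T^+\longrightarrow T\longrightarrow0.
\]
By Proposition~\ref{propMain} we have $\sup\wh U[-1]\le0$ and $\reg\beta(T^+)_{\ge1}\le0$.

The composition $\varepsilon\circ\alpha(\varphi)$ is the quasi-isomorphism $\alpha(T)\to Y$. Therefore $\alpha(\varphi)$ is injective on cohomology, and $\alpha(T^+)\to\alpha(T)$ is zero on cohomology. Further, the cokernel of the inclusion $C(Y)\subset\cone\alpha(\varphi)$ is the cone of $\varepsilon\circ\alpha(\varphi)$, which is acyclic. Thus $\alpha(T^+)\simeq C(Y)[-1]$. Proposition~\ref{propMain} gives $\reg\alpha(T^+)_{\ge1}\le0$ and, in Case I, $\sup\alpha(T^+)_0\le n-2$. So $T^+$ is good.

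All the assumptions are symmetric under the exchange of left and right together with $X$ and $X'$. This gives the statement for $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}$(b)$, $(c)$]
Start with $T^0$ and apply Proposition~\ref{propStep} to $\alpha$ and $\beta$ alternately. We obtain a tower of surjections $T^0\leftarrow T^1\leftarrow\cdots$. Denote the bimodule of $T^m$ by $Q^m$ and its complex $V\otimes U$ by $W^m$. Put $Q=\varprojlim Q^m$ and $W=\varprojlim W^m$. Then $Q$ is a complex of $(\gA,\gB)$-bimodules, and there is a map $W\to Q_0$.

Let $j\ge1$. The space $\gA_j$ is finite-dimensional, so
\[
 \cone(\gA_j\otimes W\to Q_j)=\varprojlim\cone\big(\gA_j\otimes W^m\to Q^m_j\big).
\]
The $m$-th term of this tower of surjections is naturally quasi-isomorphic to $\alpha(T^m)_j$. Every second transition map is zero on cohomology, so the limit is acyclic by the Milnor exact sequence. The same holds on the right. We obtain bijections
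\[
 \gA_j\otimes H^0(W)\longrightarrow H^0(Q_j)\longleftarrow H^0(W)\otimes\gB_j,\qquad j\ge1.
\]
By Lemma~\ref{lemTower}$(a)$ the map $H^0(W)\to H^0(W^0)=V$ is surjective, so $H^0(W)\ne0$. Put $P_0=H^0(W)$ and $P_j=H^0(Q_j)$ for $j\ge1$. Let the elements of positive degree act on $P_0$ through the map $H^0(W)\to H^0(Q_0)$. Then $P$ is a bifree $(\gA,\gB)$-bimodule.
\end{proof}

\section{Particular cases}\label{secPc}

All the line bundles in this section are admissible.

\subsection{Birational invariance and stabilisation}

\begin{Cor}\label{corBir}
Let $X$ and $X'$ be birational varieties with $p_g=0$. Then $(X,L)$ and $(X',L')$ are Manin isomorphic. In particular, the class of $(X,L)$ does not depend on $L$.
\end{Cor}

\begin{proof}
The algebra $E$ is conjugate to the algebra of global holomorphic forms, which is a birational invariant. So $E\cong E'$ and Theorem~\ref{ThMain}$(b)$ applies.
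\end{proof}

The condition $p_g=0$ can not be dropped. By Theorem~\ref{ThMain}$(a)$ a K3 surface is not Manin isomorphic to its blow-up at a point.

\begin{Cor}
The varieties of dimension $n$ with $H^{>0}(X,\cO_X)=0$ form one class under Manin isomorphism.
\end{Cor}

\begin{proof}
We have $E\approx\CC$ iff $E=\CC$.
\end{proof}

This class contains $\PP^n$ in its high Veronese embeddings and all the Fano manifolds of dimension $n$. For $n=2$ it also contains the Enriques surfaces and the surfaces of general type with $p_g=0$.

\begin{Cor}\label{corStable}
Let $X$ and $X'$ be arbitrary varieties. The varieties $X\times\PP^1$ and $X'\times\PP^1$, with any admissible line bundles, are Manin isomorphic iff $\dim X=\dim X'$ and $H^*(X,\cO_X)\approx H^*(X',\cO_{X'})$.
\end{Cor}

\begin{proof}
By the K\"unneth formula $H^*(X\times\PP^1,\cO)=H^*(X,\cO_X)$. In particular, $p_g(X\times\PP^1)=0$.
\end{proof}

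For example, the condition of Corollary~\ref{corStable} holds for any two birational varieties and for any two abelian varieties of the same dimension.

\subsection{Curves and surfaces}

\begin{Cor}\label{corCurves}
Curves of genus $g$ with line bundles of degree at least $2g+2$ form exactly two classes under Manin isomorphism: one for $g=0$ and one for all $g\ge1$.
\end{Cor}

\begin{proof}
These bundles are admissible by Proposition~\ref{propCurve}. The canonical bundle of a curve is globally generated iff $g\ge1$. It remains to apply the three parts of Theorem~\ref{ThMain}.
\end{proof}

Thus there is an invertible $3\times4$ Manin matrix between a conic and a twisted cubic. There is also an invertible $4\times5$ Manin matrix between an elliptic quartic and a sextic curve of genus $2$ in $\PP^4$.

\begin{Cor}
Surfaces with $p_g=0$ form exactly two classes, according to whether $q=\dim H^1(X,\cO_X)$ vanishes or not. Surfaces with $q=0$ and a globally generated canonical bundle form one more class.
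\end{Cor}

\begin{proof}
If $p_g=0$, then $E=\CC\oplus E^1$ and $E^1E^1=0$. Let $E^1$ and $E'^1$ be non-zero. Choose an infinite-dimensional space $P_0$ and a linear bijection $E^1\otimes P_0\cong P_0\otimes E'^1$. Denote this space by $P_1$. Then $P_0\oplus P_1$ is a bifree bimodule. Hence $E\approx E'$ iff $q$ and $q'$ are both zero or both non-zero. The last statement is Theorem~\ref{ThMain}$(c)$.
\end{proof}

\section{Comparison with the Hopf envelope}\label{secHopf}

The definition of the Hopf envelope requires the invertibility of a whole sequence of matrices: $M$, $(M^{-1})^\top$ and so on~\cite{Manin,Si}. Let $\mathcal C$ and $\mathcal C'$ be the categories of right comodules over Manin's universal Hopf algebras coacting on $\gA$ and $\gB$. Following~\cite{H1}, we call $\gA$ and $\gB$ {\it quantum-symmetrically equivalent} if there is a linear monoidal equivalence $\mathcal C\to\mathcal C'$ which sends the graded algebra $\gA$ to the graded algebra $\gB$. We show that for projective varieties this relation is far more restrictive than Manin isomorphism.

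\begin{Th}\label{ThHopf}
Let $L$ and $L'$ be admissible, and let $\gA$ and $\gB$ be quantum-symmetrically equivalent. Then for all integers $i$, $m$, $j$
\[
 H^i\big(X,K_X^m\otimes L^j\big)=0\quad\Longleftrightarrow\quad H^i\big(X',K_{X'}^m\otimes L'^j\big)=0.
\]
\end{Th}

\begin{proof}
We construct these spaces as objects of $\mathcal C$ from the graded algebra $\gA$, using only the abelian and monoidal structures.

By an equivariant module we mean a graded right $\gA$-module in $\mathcal C$. The algebra $\gA$ is noetherian. So a finitely generated equivariant module $S$ has a resolution by modules $D\otimes\gA$, where $D$ are finite-dimensional graded comodules. The dual comodule $D^*$ has colinear maps $D^*\otimes D\to\CC$ and $\CC\to D\otimes D^*$. For an equivariant module $S'$ the space $\Hom_\gA(D\otimes\gA,S')=S'\otimes D^*$ is therefore a comodule, functorially in the equivariant maps of both arguments. In this way $\Ext^i_\gA(S,S')$ becomes a graded object of $\mathcal C$. Any two resolutions are dominated by a third one, and any equivariant map lifts to suitable resolutions. So this object is well defined and functorial. Put
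\[
 \mathbb E^i(S,S')=\varinjlim_a\Ext^i_\gA(S_{\ge a},S').
\]
Let $\mathcal S$ and $\mathcal S'$ be the sheaves on $X$ associated with $S$ and $S'$. The underlying space of $\mathbb E^i(S,S')_j$ is $\Ext^i_X(\mathcal S,\mathcal S'\otimes L^j)$ (see, e.g.,~\cite{AZ}). In particular, $n$ is the largest $i$ such that $\mathbb E^i(\gA,\gA)\ne0$.

The left multiplication on the second argument makes $\mathbb E^n(S,\gA)$ a left $\gA$-module in $\mathcal C$ with finite-dimensional components. So its graded dual is an equivariant right module. Denote the non-negative part of this dual by $\Sigma S$. By Serre duality its underlying module is $\bigoplus_{j\ge0}H^0(X,\mathcal S\otimes K_X\otimes L^j)$. Hence $\Sigma S$ is finitely generated, and its sheaf is $\mathcal S\otimes K_X$. By iterating we obtain
\[
 \mathbb E^i\big(\Sigma^a\gA,\Sigma^b\gA\big)_j=H^i\big(X,K_X^{b-a}\otimes L^j\big),\qquad a,b\ge0.
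\]
A monoidal equivalence preserves exact sequences, direct limits, tensor products, finite-dimensional comodules and their duals. So it sends these objects to the corresponding objects for $\gB$. It also preserves and reflects the zero object.
\end{proof}

\begin{Cor}\label{corSlope}
The ratio $(g-1)/\deg L$ of a curve of genus $g$ with an admissible bundle $L$ is an invariant of quantum-symmetric equivalence. Each of the two classes of Corollary~\ref{corCurves} contains infinitely many pairwise inequivalent algebras.
\end{Cor}

\begin{proof}
A line bundle has no sections if its degree is negative, and it has a non-zero section if its degree is at least $g$. Hence
\[
 \frac{2g-2}{\deg L}=\inf\big\{j/m\mid m>0,\ H^0\big(X,K_X^{-m}\otimes L^j\big)\ne0\big\}.\qedhere
\]
\end{proof}

In the same way the space $H^0(X,K_X^2)$ separates an Enriques surface from a rational one, although they are Manin isomorphic.

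\section*{Conclusion}

An invertible Manin matrix preserves very little of a sufficiently positively embedded variety. If $p_g=0$, it preserves only the dimension and the class of the finite-dimensional algebra $H^*(X,\cO_X)$. The same is true for every variety after multiplication by $\PP^1$. The further inversions which define the Hopf envelope recover information on all the powers of the canonical bundle.

We have not classified the graded-commutative algebras under the relation $\approx$. For $p_g>0$ we have not obtained a criterion without stabilisation outside the class of Theorem~\ref{ThMain}$(c)$. In particular, we do not know whether all abelian surfaces are Manin isomorphic. Our construction also gives no control of the coefficient algebra $\gR$. In view of Remark~\ref{remIBN} it is natural to ask whether it can be chosen to have the invariant basis number property whenever the Hilbert series coincide.

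\appendix

\section{Admissible line bundles}\label{appAdm}

We use the following facts on a finitely generated commutative graded algebra $R$ with $R_0=\CC$, generated in degree $1$.
\begin{itemize}\itemsep=0pt
\item The Veronese algebra $R^{(r)}=\bigoplus_jR_{rj}$ is Koszul for $r\gg0$~\cite{Ba}.
\item If $R$ is Koszul, then every finitely generated graded module $S$ has finite regularity~\cite{AE}. By~\eqref{eqTrunc} the module $S_{\ge r}$ is then linear in degree $r$ for $r\gg0$.
\item If $R$ is Koszul and $S$ is linear in degree $0$, then $R^{(r)}$ is Koszul and $\bigoplus_jS_{rj}$ is linear in degree $0$ over it~\cite[Chapter~3]{PP}.
\end{itemize}

\begin{Prop}
Every ample line bundle has a power $H$ such that $H^r$ is admissible for all $r\gg0$.
\end{Prop}

\begin{proof}
Choose $H$ such that $R=\bigoplus_{j\ge0}H^0(X,H^j)$ is Koszul. Then (A1) holds for all $r$, and (A2) holds for $r\gg0$ by Serre vanishing and duality. By the facts above, for a fixed finitely generated $R$-module $S$ the $R^{(r)}$-module $\bigoplus_{j\ge1}S_{rj}$ is linear in degree $1$ for $r\gg0$. Taking $S=\bigoplus_{j\ge0}H^0(X,K_X\otimes H^j)$ we obtain (A3). If $K_X$ is globally generated, the map $S_0\otimes R\to S$ is bijective in degree $0$ and surjective in large degrees. The same statement applied to its kernel gives (A4).
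\end{proof}

The next proof follows Butler's method~\cite{Bu}.

\begin{Prop}\label{propCurve}
A line bundle $L$ of degree at least $2g+2$ on a curve $X$ of genus $g$ is admissible.
\end{Prop}

\begin{proof}
The condition (A2) is clear. For a vector bundle $\mathcal F$ let $\mu^-(\mathcal F)$ be the least slope of its non-zero quotient bundles, and put $\Gamma(\mathcal F)=\bigoplus_{j\ge0}H^0(X,\mathcal F\otimes L^j)$. If $\mathcal F$ is globally generated, denote by $\mathcal M_{\mathcal F}$ the kernel of $H^0(X,\mathcal F)\otimes\cO_X\to\mathcal F$.

Suppose that $\mu^-(\mathcal F)\ge2g$. Then $H^1(X,\mathcal F)=0$, the bundle $\mathcal F$ is globally generated and $\mu^-(\mathcal M_{\mathcal F})\ge-2$ by~\cite[Section~1]{Bu}. (For $g=0$ the bundle $\mathcal M_{\mathcal F}$ is a sum of copies of $\cO(-1)$.) Hence $\mu^-(\mathcal M_{\mathcal F}\otimes L)\ge2g$, and the sequence
\[
 0\to\Gamma(\mathcal M_{\mathcal F}\otimes L)(-1)\to H^0(X,\mathcal F)\otimes\gA\to\Gamma(\mathcal F)\to0
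\]
is exact. By iterating we see that $\Gamma(\mathcal F)$ is linear in degree $0$. The choices $\mathcal F=L$ and $\mathcal F=K_X\otimes L$ give (A1) and (A3).

Finally, let $g\ge1$. The bundle $\mathcal M_{K_X}$ is zero or semistable of slope $-2$~\cite{PR}. So the same sequence is exact for $\mathcal F=K_X$, and its first term is linear in degree $1$. This gives (A4).
\end{proof}

\end{document}
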